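# Random Wave Functions along Curved Walls: Summing All Reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the two-point correlation function of billiard eigenfunctions in the layer of glancing waves along a Dirichlet or Neumann wall. There, truncating the multiple reflection expansion fails at leading order. Summing it to all orders, we prove that the correlation is given by the propagator of a quantum bouncing ball, with arc length as time and wall curvature as gravity. The curvature may vanish, change sign or jump. For smooth walls the result extends to windows of fixed width in wave number and, at non-focal points, to the sharp spectral function. For the latter it gives the leading term in a region where only an upper bound was known for general walls. Random wave models for focusing, dispersing and inflected walls follow.

---

Tunnel contacts, leads and surface probes sample the eigenfunctions of a mesoscopic cavity close to its wall. There Berry's isotropic random wave model (RWM) [1] must be modified, as has been done for straight walls and wedges [2]. Urbina and Richter [3], building on Ref. [4], proposed a scheme for general confinement. They treat chaotic eigenfunctions as a Gaussian field whose covariance is the energy-averaged two-point function $R$. Near a wall they compute $R$ from the direct path and the paths with one reflection. Further work has dealt with long paths and normalization [5] and with curvature corrections to the mean boundary intensity [6].

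The one-bounce approximation has a definite limit. Consider two points a distance $\ell$ apart, close to a wall of curvature $\kappa$. The paths that hug the wall differ in length by amounts of order $\kappa^2\ell^3$, whatever their number of reflections. At wave numbers $k$ with $k\kappa^2\ell^3\sim1$ they all interfere, and no energy window separates them. The same obstacle appears in the rigorous theory. For general smooth planar walls, Ivrii [7] obtained the off-diagonal spectral function with remainder $O(k)$, except in a zone around separation $k^{-1/3}$ and depth $k^{-2/3}$. In that zone he obtained only the bound $O(k^{1+\gamma})$, for every $\gamma>0$.

In diffraction theory this regime is described formally by the parabolic equation of Leontovich and Fock [8], by one-way integral equations [9], by whispering gallery modes [10], and by Popov's equation at an inflection point [11]. The rigorous point-source constructions known to us require a smooth wall that is strictly dispersing [12] or strictly focusing [13]. This excludes the inflection points of the Africa billiard studied in Ref. [3] and the curvature jumps of the stadium.

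In this Letter we obtain $R$ in the glancing regime for any wall of locally bounded curvature. The limiting equation and its Airy solutions are those of Refs. [8–11]. What is new is the proof that they govern the eigenfunction correlations of a closed billiard, with no condition on the sign of the curvature, together with the extension to narrow and sharp windows. The derivation does not use the Gaussian conjecture.

***Ensemble and scales.*** Consider a bounded planar billiard of area $A$ with a piecewise smooth Lipschitz wall. Let $\psi_n$ be real orthonormal solutions of $-\nabla^2\psi_n=k_n^2\psi_n$, with Dirichlet ($\sigma=-1$) or Neumann ($\sigma=+1$) conditions. We write $\hat f(t)=\int f(\lambda)e^{i\lambda t}d\lambda$. For a real even window $w$ with $\Gamma=\hat w\in C_0^\infty$ and $\Gamma(0)=1$, define

$$
R(\vec r_i,\vec r_j)=\frac{2\pi}{Ak\,\delta k}\sum_n w\!\left(\frac{k_n-k}{\delta k}\right)\psi_n(\vec r_i)\psi_n(\vec r_j). \tag{1}
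$$

The prefactor is the inverse Weyl number of states in the window. Sharp windows, as used in Ref. [3], are differences of the spectral function $e_k(\vec r_i,\vec r_j)=\sum_{k_n\le k}\psi_n(\vec r_i)\psi_n(\vec r_j)$.

As $k\to\infty$, let both points approach a wall point $b$ near which the wall is $C^{1,1}$. Let $s$ be arc length and $\nu$ the distance from the wall, and take $\kappa>0$ on focusing walls. With $\ell=s_i-s_j>0$ we set

$$
\epsilon=(k\ell)^{-1/2},\quad X=\frac{s-s_i}{\ell},\quad N=\frac{\nu}{\epsilon\ell},\quad \varkappa(X)=\frac{\ell}{\epsilon}\,\kappa(s). \tag{2}
$$

A sequence of pairs is *glancing* if $\epsilon\to0$, the depths $N_i,N_j$ stay bounded, and $\varkappa$ stays bounded on every fixed interval of $X$. The condition on $\varkappa$ always holds when $\ell=O(k^{-1/3})$.

***The glancing correlation function.*** Consider the bouncing ball equation

$$
i\partial_Xu=-\tfrac12\partial_N^2u+\varkappa(X)Nu,\qquad N>0, \tag{3}
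$$

with the billiard's boundary condition at $N=0$. Let $U$ be its propagator from $(X,N)=(-1,N_j)$ to $(0,N_i)$. If $\varkappa$ is not smooth, $U$ is the limit obtained by smoothing it; this limit is shown below to exist.

We call $b$ *non-focal* if almost every trajectory launched from $b$ exists for all times, meets the wall only transversally at smooth points, and never returns to $b$.

**Theorem.** *The following hold along every glancing sequence.*

*(i) If $\ell\,\delta k$ stays between two positive constants, then*

$$
R(\vec r_i,\vec r_j)=\frac{2\epsilon}{A}\Big\{\Gamma(\ell\,\delta k)\,\mathrm{Re}\big[e^{ik\ell}U\big]+o(1)\Big\}. \tag{4}
$$

*(ii) If the wall is $C^\infty$ near $b$ and $\ell\ge k^{-1/2}$, then (4) holds for $c\le\delta k=O(1/\ell)$. The constant $c$ depends only on the wall and on $w$.*

*(iii) If in addition $b$ is non-focal and $\ell\asymp k^{-1/3}$, then*

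$$
e_k(\vec r_i,\vec r_j)=\frac{k\epsilon}{\pi\ell}\,\mathrm{Im}\big[e^{ik\ell}U\big]+o(k). \tag{5}
$$

The prefactor in (5) is of order $k$, and the points lie at the center of the zone left open in Ref. [7]. Taking differences in (5) gives (4) for sharp windows of width $\delta k\asymp k^{1/3}$, with $\Gamma(x)=\sin(x/2)/(x/2)$.

***Summing the reflections.*** We first prove (i). For real $f$ with $\hat f\in C_0^\infty$, let $S[f]=\sum_n[f(k_n)+f(-k_n)]\psi_n(\vec r_i)\psi_n(\vec r_j)$. By the spectral theorem,

$$
S[f]=\frac1\pi\int\hat f(t)W(t)\,dt=\frac2\pi\,\mathrm{Im}\int_{\mathrm{Im}\,z=\eta/\ell}f(z)\,G(z)\,z\,dz . \tag{6}
$$

Here $W(t)=\sum_n\cos(k_nt)\psi_n(\vec r_i)\psi_n(\vec r_j)$ is the wave kernel, $G(z)$ is the kernel of $(-\nabla^2-z^2)^{-1}$, and $\eta>0$ is arbitrary.

Call $f$ *short* if $\hat f(t)=e^{ikt}M(t/\ell)$, with $M$ in a bounded subset of $C_0^\infty$. We shall show that for short $f$

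$$
S[f]=\frac{k\epsilon}{\pi}\Big\{\mathrm{Re}\big[\hat f(\ell)U\big]+o(1)\Big\}. \tag{7}
$$

Part (i) is the case $f(\lambda)=w((\lambda-k)/\delta k)/\delta k$. The terms $f(-k_n)$ are negligible, since the heat kernel bound gives $e_\lambda(\vec r,\vec r)\le C\lambda^2$ for $\lambda\ge1$.

Waves travel with unit speed, so $S[f]$ depends only on the billiard within a distance $O(\ell)$ of the points. We may therefore continue the wall by straight lines outside a fixed interval of $X$.

Introduce Cartesian coordinates $(\ell X,\epsilon\ell Y)$ centered at the foot point of $\vec r_i$, with the tangent as first axis. On bounded sets this $X$ differs from that in (2) by $O(\epsilon^2)$. The billiard becomes $Y>F(X)$, with

$$
F(0)=F'(0)=0,\qquad |F'|+|F''|\le C,\qquad \vec r_i=(0,N_i).
$$

By compactness it suffices to treat subsequences on which $N_i$ and $N_j$ converge and $F'$ converges uniformly. Then $F''$ and $\varkappa$ have the same weak limit.

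Take $z=k+i\eta/\ell$ and $Z=z\ell=\epsilon^{-2}+i\eta$. For two points put $\Delta=X-X'$ and $\rho=[\Delta^2+\epsilon^2(Y-Y')^2]^{1/2}$. Write the free Green function as $(i\epsilon/2)g$. Let $D$ be twice its inward normal derivative at the wall point $X'$, per unit $X'$. Then

$$
g=\frac{H_0^{(1)}(Z\rho)}{2\epsilon},\qquad D=q\,h(\rho),\qquad h=\frac{i\epsilon Z}{2\rho}H_1^{(1)}(Z\rho), \tag{8}
$$

where $q=Y-F(X')-F'(X')\Delta$. The standard Hankel estimates give, for $n=0,1$,

$$
\big|\partial_\rho^n(e^{-iZ\rho}g)\big|\le C\rho^{-1/2-n},\qquad
\big|\partial_\rho^n(e^{-iZ\rho}h)\big|\le C\big(\rho^{-3/2}+\epsilon\rho^{-2}\big)\rho^{-n}. \tag{9}
$$

At fixed $\Delta\ne0$, after removal of the phase $e^{i|\Delta|/\epsilon^2}$, the kernels $g$ and $D$ tend to

$$
g^0=\frac{e^{i(Y-Y')^2/2|\Delta|-\eta|\Delta|}}{\sqrt{2\pi i|\Delta|}},\qquad D^0=\frac{q}{|\Delta|}\,g^0 . \tag{10}
$$

Let $K$ denote $D$ with both points on the wall, and put $D_i=D(\vec r_i,\cdot)$ and $g_j=g(\cdot,\vec r_j)$. The double layer $D\mu$ has boundary value $\mu+K\mu$. Use the double layer ansatz for $\sigma=-1$ and Green's representation for $\sigma=+1$. Both lead to the Balian–Bloch expansion [14],

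$$
\frac{2}{i\epsilon}G=g(\vec r_i,\vec r_j)+\sum_{m\ge0}\sigma^{m+1}D_iK^mg_j . \tag{11}
$$

On the wall $|q|\le C\Delta^2$. Hence $|K|\le C(|\Delta|^{1/2}+\epsilon)e^{-\eta|\Delta|}$, with $C$ independent of $\eta$ as long as $\eta\epsilon^2\le1$. We fix $\eta\ge2$ so large that the integral of this bound is at most $1/2$. Then (11) converges. Its terms with $m\geq1$ will be bounded uniformly in $k$ once the outermost factor $D_i$ is controlled.

The kernel $D_i$ is not uniformly integrable, so its oscillations must be used. Write

$$
D_i=D_{\rm fl}+E,\qquad D_{\rm fl}=N_i\,h(\rho_0),\qquad \rho_0=(X^2+\epsilon^2N_i^2)^{1/2}.
$$

Here $D_{\rm fl}$ is the straight-wall kernel, which becomes a delta function at $N_i=0$. We have $q=N_i+O(X^2)$ and $\rho\asymp\rho_0$, as well as

$$
|\rho-\rho_0|\le C\epsilon^2(N_i+|F|)X^2/\rho_0,\qquad \epsilon(N_i+|F|)\le C\rho_0 .
$$

Applying (9) and the mean value theorem to $E=(q-N_i)h(\rho)+N_i[h(\rho)-h(\rho_0)]$ gives

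$$
|E|\le C|X|^{-1/2}e^{-|X|},\qquad \|D_{\rm fl}\|_{1}\le C\epsilon^{-1/2}. \tag{12}
$$

**Lemma.** *For $I_\pm=\int D_i\,e^{\pm iX/\epsilon^2}a_\epsilon\,dX$ one has $|I_\pm|\le C(\|a_\epsilon\|_{3/2}+\|a_\epsilon'\|_{3/2})$. If this bound stays bounded and $a_\epsilon\to a$ in $L^1$, then*

$$
I_\pm\to\int_{\pm X<0}D_i^0\,a\,dX .
$$

*The straight-wall part of the last integral is understood as a Fourier multiplier.*

*Proof.* By the Hausdorff–Young and Hölder inequalities, the stated norm controls $\|\hat a_\epsilon\|_1$ and makes the tails of $\hat a_\epsilon$ uniformly small. Convergence in $L^1$ makes $\hat a_\epsilon$ converge uniformly. Thus $\hat a_\epsilon\to\hat a$ in $L^1$, and $a_\epsilon\to a$ uniformly.

On $e^{i(P\pm\epsilon^{-2})X}$ the kernel $D_{\rm fl}$ acts as multiplication by

$$
\exp\Big[i\epsilon N_i\sqrt{Z^2-(P\pm\epsilon^{-2})^2}\Big]\;\longrightarrow\;\exp\Big[iN_i\sqrt{2(i\eta\mp P)}\Big].
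$$

The roots have positive imaginary part, so the multiplier has modulus at most one. Its limit is the transform of the straight-wall $D_i^0$ restricted to $\pm X<0$.

For $E$ we use (10), (12) and dominated convergence. On $\pm X>0$ the phase $e^{2i|X|/\epsilon^2}$ remains, and that part vanishes by the Riemann–Lebesgue lemma. ∎

We apply the Lemma to $K(\cdot,X')$. With smooth cutoffs at $|\Delta|\sim\epsilon^2$, write

$$
K=e^{i\Delta/\epsilon^2}a_++e^{-i\Delta/\epsilon^2}a_-+a_0,
$$

where $a_\pm$ is supported in $\pm\Delta\ge\epsilon^2$ and $|a_0|\le C\epsilon$. By (12), $a_0$ contributes $O(\epsilon^{1/2})$. On the wall $|\partial_Xq|\le C|\Delta|$ and $\partial_X(\rho-|\Delta|)=O(\epsilon^2)$. Therefore (9) gives $|a_\pm|+|a_\pm'|\le C|\Delta|^{-1/2}e^{-|\Delta|}$, which is bounded in $L^{3/2}$.

It follows that $(D_iK)(X')$ is uniformly bounded. After removal of the phase $e^{i|X'|/\epsilon^2}$, it tends to $\int D_i^0K^0\,dX$, taken between $X'$ and $0$.

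The term $m\ge1$ of (11) is now an absolutely convergent integral over $X_1,\dots,X_m$, bounded by $C2^{-m}$. Its amplitude converges in $L^1$ by dominated convergence. Its phase is

$$
\epsilon^{-2}\big(|X_1|+|X_1-X_2|+\dots+|X_m-X_j|\big).
$$

This function is linear on each of finitely many cells. It is constant only on the cell where the points run monotonically from $X_j$ to $0$. All other cells vanish by the Riemann–Lebesgue lemma.

For $m=0$, split $g_j$ with a cutoff around $X=-1$. The piece near $-1$ lies where $D_i$ is bounded and is treated as just described. The two remaining pieces satisfy the hypotheses of the Lemma by (9).

Altogether $|G|\le C\epsilon$, and

$$
G=\frac{i\epsilon}{2}\Big[e^{i|X_j|/\epsilon^2-\eta}\,V+o(1)\Big]. \tag{13}
$$

Here $V$ is the series (11) built from the kernels (10), with $\eta=0$ and with the reflection points ordered along $(-1,0)$. The same bounds show that $V$ depends continuously on $N_i$, $N_j$ and $F$ under the convergence assumed above.

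To identify $V$, note that at $\eta=0$ the kernel $g^0$ is the free propagator of $i\partial_Xv=-\frac12\partial_Y^2v$. Consider this equation in $Y>F(X)$, with smooth $F$ and smooth initial data supported away from the wall. Let $v_0$ be the free evolution of the data. The splitting used in the Lemma gives the jump relation $D^0\mu\to\mu+K^0\mu$.

- For Dirichlet conditions, $v=v_0-D^0(1+K^0)^{-1}v_0$ vanishes on the wall. It is the solution, which is unique by norm conservation.
- For the Neumann condition $(\partial_Y-iF')v=0$, differentiate $\int_F^\infty g^0v\,dY'$ with respect to $X'$. This gives $v=v_0+\frac12D^0v|_{\rm wall}$, and hence $v=v_0+D^0(1-K^0)^{-1}v_0$.

Thus $V$ is the propagator above the moving wall. Now substitute

$$
v=e^{i\Theta}u,\qquad N=Y-F,\qquad \Theta=F'N+\tfrac12\int_0^XF'^2 .
$$

This produces (3) with $\varkappa=F''$. Expanding the arc length of the foot point gives $k(s-s_i)=X/\epsilon^2+\Theta+o(1)$. So (13) reads

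$$
G(z)=\frac{i\epsilon}{2}\big[e^{iz\ell}U+o(1)\big]. \tag{14}
$$

The continuity of $V$ also defines $U$ for bounded $\varkappa$.

Finally we insert (14) into (6). The asymptotics apply for $\mathrm{Re}\,z=k+O(1/\ell)$, and the bound $|G|\le C\epsilon$ applies for $k/2\le\mathrm{Re}\,z\le2k$. Elsewhere on the contour, the resolvent identity bounds $G(z)-G(k+i\eta/\ell)$ by a polynomial in $|z|\ell$ and $k\ell$, while $f$ decays faster than any power. Dominated convergence and $\int f(z)e^{iz\ell}dz=\hat f(\ell)$ give (7). This proves (i).

***Narrow and sharp windows.*** Now let the wall be $C^\infty$ near $b$. Fix an even $\chi\in C_0^\infty(-1,1)$ equal to one on $[-\frac12,\frac12]$. We use three known facts. By finite speed, the first two are unaffected by corners elsewhere.

(A) For $\vec r$ near $b$ and $\lambda\ge1$, one has $\sum_{|k_n-\lambda|\le1}\psi_n(\vec r)^2\le C\lambda$ (Sec. 3.1 of Ref. [7]; see also Ref. [15]).

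(B) Let $L=|\vec r_i-\vec r_j|+\nu_i+\nu_j$. There are constants $C_0\ge2$ and $T_0\le1$ such that, for $\max(C_0L,k^{-1/2})\le T\le T_0$ and $\lambda\asymp k$, the kernel of

$$
\int\big[\chi(t/T_0)-\chi(t/T)\big]\,e^{it(-\nabla^2-\lambda^2)/2\lambda}\,dt
$$

is $O(k^{-\infty})$. For the reflected part this is Proposition 3.1(ii) of Ref. [7]. For the free part it follows by non-stationary phase.

(C) A wave that is microlocally negligible at one point of a ray remains so along the ray, up to and through transversal reflections at a smooth wall [16].

In (B), replace $(k_n^2-\lambda^2)/2\lambda$ by $k_n-\lambda$. By (A), the error is at most

$$
\frac{C}{\lambda}\sum_n\big(1+T|k_n-\lambda|\big)^{-4}\,|\psi_n(\vec r_i)\psi_n(\vec r_j)|=O(1/T).
$$

Now integrate against a function $f(\lambda)$ concentrated near $k$, with $\hat f$ supported in $|t|\le T_0/2$. The result is

$$
S[f]=S[f_T]+O(\|f\|_1/T),\qquad \hat f_T(t)=\hat f(t)\chi(t/T). \tag{15}
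$$

For (ii), take $c$ so large that this support condition holds, and put $T=2C_0\ell$. Then $f_T$ is short, and the error in (15) is $O(1/\ell)=O(k\epsilon^2)$. So (ii) follows from (7).

For (iii) we also need the correlation at short distances. Let $\varphi$ be a fixed real function with smooth $\hat\varphi$ supported in $|t|\le T_0/2$. We claim that for $|s_i-s_j|,\nu_i,\nu_j=O(k^{-2/3})$,

$$
S[\varphi(\cdot-k)]=\frac{k\hat\varphi(0)}{2\pi}\big[J_0(kd_-)+\sigma J_0(kd_+)\big]+o(k), \tag{16}
$$

where $d_\pm^2=(s_i-s_j)^2+(\nu_i\pm\nu_j)^2$.

To see this, use (11) with the scale $\ell=k^{-1/3}$, so that now $X_j=O(\epsilon)$. The terms $m\ge1$ contribute $O(\epsilon)$ to $G$. Since $|\epsilon g_j|\le C(\epsilon^2/\rho)^{1/4}$, the term $Eg_j$ contributes $O(\epsilon^{1/2})$.

It remains to straighten the wall in $g_j$. This changes $\rho$ by at most $C\min\{\epsilon\rho,\ \epsilon^2(\rho+\epsilon)(1+\rho)\}$. Moreover,

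$$
|\partial_\rho(\epsilon g)|\le C\big(\epsilon^{-1}\rho^{-1/2}+\rho^{-1}\big)e^{-\eta\rho}.
$$

Hence $\epsilon g_j$ changes by $O(\epsilon)$ uniformly, which by (12) costs $O(\epsilon^{1/2})$. So $G$ equals the direct term plus its straight-wall image, up to $O(\epsilon^{1/2})$. Equations (6) and (15), with $T=k^{-1/3}$, now give (16).

Next let $b$ be non-focal, and let $\hat\varphi\in C_0^\infty$ vanish near $t=0$. We claim that for points tending to $b$ at depth $O(k^{-2/3})$,

$$
S[\varphi(\cdot-k)]=o(k). \tag{17}
$$

The argument adapts the non-looping method for manifolds without boundary [17]. Call a tangential momentum $p\in(-1,1)$ good if the rays leaving $b$ with momenta $\pm p$ are transversal and do not return up to the largest time in the support of $\hat\varphi$. Good momenta contain an open set of full measure. Given $\gamma>0$, choose a smooth even $\beta(p)$, compactly supported in that set, with

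$$
\int_{-1}^1\frac{(1-\beta)^2}{\sqrt{1-p^2}}\,dp<\gamma .
$$

Let $B=\beta(-i\partial_s/k)$ act on $\vec r_i$. Its kernel may be cut off at distance $k^{-2/3}$ with negligible error.

The rays selected by $B$, traced back to $t=0$, end away from $b$. There the wave emitted from $\vec r_j$ vanishes. By (C), the part of $S$ containing $B$ is $O(k^{-\infty})$.

For the other part, majorize $|\varphi|$ by a function $\varphi_+$ admissible in (16). We apply $1-B$ in both variables to (16) at equal depths, using

$$
J_0(kd_-)+\sigma J_0(kd_+)=\frac1\pi\int_{-1}^1e^{ikp(s_i-s_j)}\,\frac{1+\sigma\cos\big(2k\nu\sqrt{1-p^2}\big)}{\sqrt{1-p^2}}\,dp .
$$

This gives $\sum_n\varphi_+(k_n-k)\,|(1-B)\psi_n(\vec r_i)|^2\le C\gamma k+o(k)$. By the Cauchy–Schwarz inequality and (A), $|S|\le C\gamma^{1/2}k+o(k)$. Since $\gamma$ is arbitrary, (17) follows.

To prove (iii), smooth the edge of $e_k$ by inserting the time cutoff $\chi(t/T_1)$, with $T_1$ large. The change in the weight of state $n$ is bounded by $\varphi_+(T_1(k_n-k))$, for a fixed positive Schwartz function $\varphi_+$ with compactly supported transform. Applying (16) and (17) on the diagonal gives

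$$
\sum_n\varphi_+\big(T_1(k_n-k)\big)\,\psi_n(\vec r)^2\le Ck/T_1+o(k).
$$

By Cauchy–Schwarz, smoothing changes $e_k(\vec r_i,\vec r_j)$ by at most the same amount.

Since $W(t)=0$ for $|t|<|\vec r_i-\vec r_j|$, the smoothed function equals $S[f]$ with

$$
\hat f(t)=\frac{e^{ikt}}{it}\big[\chi(t/T_1)-\chi(2t/\ell)\big].
$$

By (17), we may replace $T_1$ here by $T_0/2$ at a cost $o(k)$. The resulting $f$ has $\|f\|_1=O(1/\ell)$. So (15) with $T=2C_0\ell$ costs $O(\ell^{-2})=O(k^{2/3})$. The function $\ell f_T$ is short, and (7) gives the main term of (5). Letting $T_1\to\infty$ completes the proof. ∎

The same smoothing argument, with (16) in place of (7), has a further consequence. Near a non-focal point, for the pairs in (16) and a *sharp* window of any fixed width,

$$
R=A^{-1}\big[J_0(kd_-)+\sigma J_0(kd_+)\big]+o(1).
$$

This justifies the straight-wall covariance of Refs. [2,3] at short distances.

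***Random wave models: when one path is not enough.*** The theorem supplies an RWM for the glancing layer. Let $u$ solve (3), starting from circular complex white noise on the half-line, and put

$$
\psi^r=2(\epsilon/A)^{1/2}\,\mathrm{Re}\big[e^{iks}u(X,N)\big].
$$

By unitarity, this generalized Gaussian field has the covariance (4) with $\Gamma=1$. For $\varkappa\to0$ the propagator reduces to a direct term and one image, and the one-bounce description is recovered.

At finite $\varkappa$ the situation is different. Take both points on a Neumann wall of constant curvature. In the frame of (3), for a step of length $t$,

$$
g^0=(2\pi it)^{-1/2}e^{-i\varkappa^2t^3/24},\qquad K^0=\tfrac12\varkappa t\,g^0,\qquad U=2\sum_{m\ge0}(K^0)^mg^0 .
$$

This series is entire in $\varkappa$. Truncating (11) after $n$ reflections omits $(K^0)^ng^0+2\sum_{m>n}(K^0)^mg^0$. Evaluating the Beta integrals, the omitted part is

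$$
\frac{(2i)^{-1/2}}{\big(\tfrac{3n-1}{2}\big)!}\left(\frac{e^{-i\pi/4}\varkappa}{4\sqrt2}\right)^{n}+O(\varkappa^{n+1}).
$$

A nonzero entire function has only isolated zeros. Hence, apart from isolated values of $\varkappa$, no fixed number of reflections gives the correct leading amplitude.

For a focusing wall with continuous curvature, $\varkappa$ tends to a positive constant. Put $\alpha=(2\varkappa)^{1/3}$, and let $-a_n$ be the zeros of $\mathrm{Ai}$ (Dirichlet) or $\mathrm{Ai}'$ (Neumann). The eigenfunction expansion of (3), summed in Abel's sense, is

$$
U=\alpha\sum_ne^{-i\alpha^2a_n/2}\,\frac{\mathrm{Ai}(\alpha N_i-a_n)\,\mathrm{Ai}(\alpha N_j-a_n)}{\mathrm{Ai}'(-a_n)^2+a_n\mathrm{Ai}(-a_n)^2}. \tag{18}
$$

On a Neumann wall, with $\xi=(k\kappa^2/2)^{1/3}\ell$, this gives

$$
R=\frac2A\left(\frac{2\kappa}{k}\right)^{1/3}\Gamma(\ell\,\delta k)\,\mathrm{Re}\sum_n\frac{e^{i(k\ell-a_n\xi)}}{a_n}+o(k^{-1/3}). \tag{19}
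$$

The modes are undamped, so the sum does not die out as $\xi$ grows. Since $U$ is entire in $\varkappa$, the dispersing case follows by continuing $\kappa^{1/3}$ to $e^{-i\pi/3}|\kappa|^{1/3}$. The sum then becomes Fock's creeping wave series and decays as $\exp(-\sqrt3\,a_1|\xi|/2)$. Under the Gaussian conjecture the intensities at two contacts have covariance $2R^2$. On the scale $k^{-1/3}$ they thus stay correlated along a focusing wall and decorrelate exponentially along a dispersing one.

At an inflection point of the Africa billiard, $\kappa$ vanishes linearly with slope $\kappa'$. The glancing scale grows to $\ell\sim(k\kappa'^2)^{-1/5}$, and parts (i) and (ii) hold with $\varkappa$ linear in $X$, which is Popov's equation [11]. At the junction of a straight side and an arc of the stadium, $\varkappa$ is a step. Part (i) then holds with $U$ the composition of the free half-line propagator and the Airy propagator.

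In conclusion, the correlation of eigenfunctions along a wall of bounded curvature is governed by the single equation (3), which replaces the one-bounce approximation once $k\kappa^2\ell^3$ is of order one. For smooth walls this holds down to windows of fixed width, and at non-focal points it determines the sharp spectral function to $o(k)$ at separations of order $k^{-1/3}$. We have not treated mixed boundary conditions, soft walls or unbounded $\varkappa$. The Gaussian conjecture, which turns $R$ into higher statistics, remains an assumption.
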